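# X = M for symmetric powers, by reduction to one tensor factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Schilling and Shimozono that X = M for tensor products of the Kirillov–Reshetikhin (KR) crystals $B^{1,s}$ in every nonexceptional affine type. On each side, adding a factor of maximal width is a $q$-difference operator, and that operator is determined by the case of a single factor.

## 1. Introduction

Hatayama et al. [HKOTY, HKOTT] conjectured that the one-dimensional sum $X$ of a tensor product of KR crystals equals the fermionic formula $M$.

**Previous results.** The conjecture was proved in type $A_n^{(1)}$ in [KSS], and for powers of $B^{1,1}$ in nonexceptional types in [OSS3]. Building on both, Schilling and Shimozono [SS] proved it for all products of crystals $B^{1,s}$ in nonexceptional types. The strongest result I know is that of Okado, Schilling and Scrimshaw [OSSc], based on [OSSS], which covers all nonexceptional KR crystals.

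These proofs construct a bijection between paths and rigged configurations. In [SS] and [OSSc] one must also show that it is compatible with duality, $R$-matrices and diagram folding. Naoi [N1] gave another proof in types $A_n^{(1)}$ and $D_n^{(1)}$, using fusion products, Demazure modules and the main theorem of [DK1].

**What is new.** We reprove the X = M theorem of [SS] in full. This includes all eight families, the nonperfect crystals, and arbitrary rectangles in type $A$. We prove the identity without constructing the bijection. There are two new steps.

1. The identity for any number of factors reduces to the identity for one factor (Proposition 4).
2. Applied first in rank one, this reduction yields the Weyl symmetry and the cancellation of inadmissible terms needed in every rank (Sections 5 and 6).

The only inputs are the standard description of the crystals and their energy in §2.2, the Weyl character formula and the $q$-binomial theorem. No earlier case of X = M is used, and neither are Demazure crystals, fusion products or $Q$-systems.

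**Borrowed ideas.** Several steps have precedents, and all of them are proved here.

- Lemma 1 is a familiar property of the energy (compare [ST]).
- Proposition 2 is a form of Naoi's character formula for perfect crystals [N2]; see [DK3] for such operators in type $A$. Its first step is the usual reflection argument, as in [Li].
- Lemma 3 extends a factorization found by Mozgovoy [Mo] for simply-laced types and width one.
- Proposition 7 contains the equality of the restricted and unrestricted fermionic sums. It was proved for various types in [DK1, DK2, Lin1, Lin2] using $Q$-systems and their quantizations. Grouping terms by their last negative vacancy number comes from [DK1].

## 2. Definitions and statement

### 2.1 Root data

Let $\bar{\mathfrak g}$ be the classical subalgebra, with Weyl group $W$, simple roots $\alpha_a$ and irreducible characters $\chi_\lambda$. Put $\Delta=\prod_{\alpha>0}(1-x^{-\alpha})$. All weights lie in $P=\mathbb Z^n$ (or $\mathbb Z^{n+1}$ in type $A_n^{(1)}$), which has the orthonormal basis $\epsilon_i$. Put $\omega_r=\epsilon_1+\dots+\epsilon_r$.

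For $a<n$ put $\gamma_a=\epsilon_a-\epsilon_{a+1}$ and $\upsilon_a=d_a=1$. The remaining data are as follows.

| type | $\bar{\mathfrak g}$ | $\gamma_n$ | $\upsilon_n$ | $d_n$ | $g$ |
|---|---|---|---|---|---|
| $A_n^{(1)}$ | $A_n$ | $\epsilon_n-\epsilon_{n+1}$ | 1 | 1 | |
| $D_n^{(1)}$ | $D_n$ | $\epsilon_{n-1}+\epsilon_n$ | 1 | 1 | |
| $B_n^{(1)}$ | $B_n$ | $2\epsilon_n$ | 1/2 | 1 | |
| $A_{2n-1}^{(2)}$ | $C_n$ | $2\epsilon_n$ | 1 | 2 | |
| $A_{2n}^{(2)}$ | $C_n$ | $\epsilon_n$ | 1 | 1 | 1 |
| $D_{n+1}^{(2)}$ | $B_n$ | $\epsilon_n$ | 1 | 1/2 | 1 |
| $C_n^{(1)}$ | $C_n$ | $\epsilon_n$ | 2 | 1 | 2 |
| $A_{2n}^{(2)\dagger}$ | $B_n$ | $\epsilon_n$ | 1 | 1 | 2 |

The first four types are of the *first kind* and the others of the *second kind*. We call the last one *type* $\dagger$. Note that $\alpha_a=\upsilon_a\gamma_a$, except that $\alpha_n=2\gamma_n$ in type $A_{2n}^{(2)}$.

A *factor* is a pair $(r,s)$ with *width* $s\ge1$. Here $1\le r\le n$ in type $A_n^{(1)}$, and $r=1$ otherwise. For a finite multiset $\mu$ of factors, $B_\mu$ is the tensor product of the crystals $B^{r,s}$.

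### 2.2 The sum X

As in [SS], $f_i$ acts on the left factor of $b_2\otimes b_1$ exactly when $\varepsilon_i(b_2)\ge\varphi_i(b_1)$. Thus
$$\varepsilon_i(b_2\otimes b_1)=\varepsilon_i(b_1)+\max(0,\varepsilon_i(b_2)-\varphi_i(b_1)).$$
"Highest" means classically highest, $\mathrm{wt}_1$ is the first coordinate of the weight, and $[\,\cdot\,]$ is the indicator of a statement. We use the following standard facts; see [OSS2, §2], and [Sh] for type $A$.

**(C1)** Tensor products of KR crystals are connected. For two KR crystals there is a unique isomorphism $R:B\otimes B'\to B'\otimes B$, written $c\otimes v\mapsto\tilde v\otimes\tilde c$. There is a function $H$ on $B\otimes B'$ that is constant on classical components, vanishes on the top component, and satisfies
$$H(f_0(c\otimes v))=H(c\otimes v)-[f_0\text{ acts on }c]+[f_0\text{ acts on }\tilde c].\tag{1}$$

**(C2)** In the first kind, $B^{r,s}$ is classically $B(s\omega_r)$ and has energy $D=0$. On it $\varepsilon_0\le s$. Its highest element $u$ has $\varepsilon_0(u)=s$ and $\varphi_i(u)=0$ for all $i\ne r$.

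For each $r$ there is a diagram automorphism $\sigma$ with $\sigma(r)=0$. It acts on each of our crystals with $\sigma f_i=f_{\sigma(i)}\sigma$, and on weights by an element of $W$. In type $A$ it is a power of promotion. Otherwise it exchanges the numbers of letters $1$ and $\bar1$, and in type $D_n^{(1)}$ also those of $n$ and $\bar n$.

**(C3)** In the second kind, $B^{1,s}$ is classically the union of the $B(j\epsilon_1)$ with $0\le j\le s$ and $j\equiv s \pmod g$. An element $c\in B(j\epsilon_1)$ is a row of length $j$, and $D(c)=(s-j)/g$.

For $g=1$, the operator $f_0$ adds a letter $1$ if $\mathrm{wt}_1c\ge0$ and deletes a letter $\bar1$ otherwise. Moreover
$$\varepsilon_0(c)=s-j+2\max(0,\mathrm{wt}_1c),\qquad \varphi_0(c)=\varepsilon_0(c)-2\,\mathrm{wt}_1c .$$
For $g=2$, the crystal is the subset with $s-j$ even of the $g=1$ crystal with the same $\bar{\mathfrak g}$, with $f_0^2$ in place of $f_0$. (For $\bar{\mathfrak g}=B_1$, that $g=1$ crystal is the $A_1^{(1)}$-crystal $B^{1,s}\otimes B^{1,s}$, for which (C1) also holds.)

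Let $b=b_L\otimes\dots\otimes b_1\in B_\mu$. Move the $j$-th factor to the right end by $R$-matrices, and let $b^{(j)}$ be the element that arrives there. Let $D_j(b)$ be $D(b^{(j)})$ plus the values of $H$ at the $j-1$ crossings. The intrinsic coenergy is $D=\sum_jD_j$. By the Yang–Baxter equation it is invariant under reordering the factors by $R$ [OSS1, §2]. Define $X$ by
$$\mathrm{ch}_\mu=\sum_{b\in B_\mu}q^{D(b)}x^{\mathrm{wt}\,b}=\sum_{\lambda\text{ dominant}}X_{\mu,\lambda}(q)\,\chi_\lambda,$$
where $q^{D}$ is replaced by $q^{D/2}$ if $g=1$.

### 2.3 The sum M

A *string* is a pair $(a,i)$ with node $1\le a\le n$ and length $i\in\upsilon_a\mathbb Z_{>0}$. A *configuration* $\nu$ is a finite multiset of strings, with multiplicities $m_i^{(a)}$.

Attach to a string $(a,i)$ the pair (vector, length) $=(\gamma_a,i)$, and to a factor $(r,s)$ the pair $(\omega_r,s)$. For multisets of such pairs and real $i\ge0$, put
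$$\nu(i)=\sum_{(v,j)\in\nu}\min(i,j)\,v,\qquad |\nu|=\nu(\infty),\qquad \langle\mu,\nu\rangle=\sum_{(v,j)\in\nu}(v,\mu(j)).$$
Extend these linearly to formal differences. The form $\langle\,,\rangle$ is symmetric.

The vacancy numbers $p_i^{(a)}=(\gamma_a,\mu(i)-\nu(i))/d_a$ are integers for $i\in\upsilon_a\mathbb Z_{>0}$. Call $\nu$ *admissible* if all these integers are nonnegative.

Let $\theta_i^{(a)}=1$ if the type is $\dagger$, $a=n$ and $i$ is odd, and let $\theta_i^{(a)}=0$ otherwise. Put $q_a=q^{d_a}$ and $(z;q)_m=\prod_{k=0}^{m-1}(1-zq^k)$. Suppressing the indices of $m,p,\theta$, define
$$F_\mu(\nu)=q^{\langle\nu,\nu\rangle/2}\prod_{(a,i)}q^{\theta m/2}\,\frac{(q_a^{\,p-\theta+1};q_a)_m}{(q_a;q_a)_m},\qquad M_{\mu,\lambda}(q)=\sum_{\substack{\nu\text{ admissible}\\|\mu|-|\nu|=\lambda}}F_\mu(\nu).$$

This is the fermionic formula of [HKOTT], with lengths at node $a$ multiplied by $\upsilon_a$. In type $\dagger$ it is that of [OSS1, SS], where odd strings at node $n$ have riggings in $\mathbb Z+\frac12$. When $g=1$, both $X$ and $M$ take their usual normalization after $q\mapsto q^2$. Note that $F_\mu(\nu)$ is also defined for inadmissible $\nu$.

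**Theorem.** *In all eight types, $X_{\mu,\lambda}(q)=M_{\mu,\lambda}(q)$ for every $\mu$ and every dominant $\lambda$.*

## 3. A recursion for X

Fix a factor $(r,s)$ and put $\omega=\omega_r$. In this section and in Proposition 4, all widths in $\mu$ are at most $s$, and
$$\mu^+=\mu\cup\{(r,s)\},\qquad e_\mu=(\omega,|\mu|)+s(\omega,\omega)/2 .$$
For $\xi\in P$ define
$$T_\xi\,x^\lambda=q^{-(\xi,\lambda)-s(\xi,\xi)/2}\,x^{\lambda+s\xi}.$$
As operators,
$$T_\xi T_{\xi'}=T_{\xi+\xi'},\qquad T_\xi\, c(x)=c(q^{-\xi}x)\,T_\xi,\qquad wT_\xi w^{-1}=T_{w\xi}\quad(w\in W).\tag{2}$$
These relations do not involve $s$.

**Lemma 1.** *Let the type be of the first kind or have $g=1$. If $b_j$ lies in a factor of width $t$, $\varepsilon_0(b)\ge t$ and $f_0b\neq0$, then*
$$D_j(f_0b)=D_j(b)-[f_0\text{ acts on }b_j].$$

*Proof.* By (1), the changes of $H$ at the crossings telescope to $-[f_0\text{ acts on }b_j]+[f_0\text{ acts on }b^{(j)}]$. If $f_0$ acts on the rightmost factor $b^{(j)}$, then $\varepsilon_0(b^{(j)})=\varepsilon_0(b)\ge t$. In the first kind this is impossible by (C2). For $g=1$ it forces $\mathrm{wt}_1b^{(j)}\ge0$, so $f_0$ lowers $D(b^{(j)})$ by one. ∎

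**Proposition 2.** *There is a finite sum $\mathcal D=\sum_\xi c_\xi(x)T_\xi$, with rational coefficients depending only on $r$ and the parity of $s$, such that*
$$\mathrm{ch}_{\mu^+}=q^{e_\mu}\,\mathcal D\,\mathrm{ch}_\mu .$$

*Proof.* Let $G$ be the part of $\mathrm{ch}_{\mu^+}$ coming from the elements $b\otimes v$ with $b\in B_\mu$ and $v\in B^{r,s}$ highest. Put $\pi(f)=\sum_{w\in W}w(f/\Delta)$. We show that
$$\mathrm{ch}_{\mu^+}=\pi(G)\qquad\text{and}\qquad G=q^{e_\mu}(c'+c''T_\omega)\,\mathrm{ch}_\mu,\tag{3}$$
where $c',c''$ are rational functions depending only on the parity of $s$. Since $\mathrm{ch}_\mu$ is $W$-invariant, (2) then gives the proposition.

*Step 1: the first identity.* The highest elements $b\otimes v$ contribute $\mathrm{ch}_{\mu^+}$ to $\pi(G)$, by Weyl's formula. Suppose $b\otimes v$ is not highest. Write $b$ as a word in the letters of the vector representation. Factor it as $b''\otimes l\otimes b'$, where $l$ is the rightmost letter for which $l\otimes b'\otimes v$ is not highest. Let $i\ne0$ be least with $\varepsilon_i(l\otimes b'\otimes v)>0$.

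By the tensor product rule, $b'\otimes v$ is constant along the $i$-string through $b\otimes v$. Below the top of this string, the suffix $l\otimes b'\otimes v$ keeps $\varepsilon_i>0$. The letter $l$ is constant there too, except that in type $B_n$ it may vary between $0$ and $\bar n$, for which $n$ is the only possible index. So all members below the top select the same $i$.

Hence the non-highest elements are partitioned into strings with their tops removed. On each such set $D$ is constant, and the weights are permuted by $\lambda\mapsto s_i\lambda-\alpha_i$. This map changes the sign of $\pi(x^\lambda)$, so each set contributes zero.

For the second identity, put $E(c\otimes v)=D_2(c\otimes v)=H(c\otimes v)+D(\tilde c)$. The definition of $D$ gives
$$D(b\otimes v)=D(b)+D(v)+\sum_j\bigl(E(b^{(j)}\otimes v)-D(b^{(j)})\bigr).\tag{4}$$

*Step 2: the first kind.* Here $v=u$, $E=H$, and $(\omega,\alpha_i)=[i=r]-[i=0]$. For $c\in B^{r',t}$ with $t\le s$ we claim
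$$H(c\otimes u)=(\omega,\,t\omega_{r'}-\mathrm{wt}\,c).\tag{5}$$
Both sides vanish when $c$ is highest. For $i\ne r$, the operator $f_i$ acts on $c$ and lowers both sides by $[i=0]$, by Lemma 1. These arrows connect $B^{r',t}$, because $\sigma$ turns them into the classical arrows. This proves (5).

Next, for elements of any two factors,
$$H(\sigma c\otimes\sigma v)-H(c\otimes v)=(\omega,\mathrm{wt}\,c-\mathrm{wt}\,\tilde c).$$
Indeed, $\sigma$ commutes with $R$ by uniqueness, so (1) shows that the two sides change equally under every $f_i$. Both vanish at the element of top weight, whose image under $\sigma$ is extremal and so lies in the top component.

Summing over all crossings gives $D(\sigma b)-D(b)=\sum_j(\omega,\mathrm{wt}\,b_j-\mathrm{wt}\,b^{(j)})$. With (4) and (5), this yields
$$D(b\otimes u)=D(\sigma b)+(\omega,|\mu|-\mathrm{wt}\,b).$$
Since $\sigma$ acts on weights by an element of $W$, we get $G=q^{e_\mu}T_\omega\mathrm{ch}_\mu$.

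*Step 3: the second kind.* If $g=2$, regard the crystals as subsets of the $g=1$ crystals. There $\varepsilon_0$ and $\varphi_0$ are even on every factor, so both steps of $f_0^2$ act on the same factor. By (C1), $R$ therefore restricts to the $g=2$ $R$-matrix, while $H$ and $D$ restrict to twice their $g=2$ versions. So for both values of $g$ we use the $g=1$ meaning of $f_0,\varepsilon_0,D$, and the weight $q^{D/2}$.

For $c\in B^{1,t}$ with $t\le s$, and the empty row $\varnothing\in B^{1,s}$, we claim
$$E(c\otimes\varnothing)=D(c)+2t.\tag{6}$$
By classical invariance we may take $c=1^k$. Put $j=\max(0,s-t-k)$. Repeated application of $f_0$ gives
$$1^k\otimes\varnothing\longrightarrow1^t\otimes1^j,\qquad \bar1^{\,t}\otimes\bar1^{\,j}\longrightarrow1^t\otimes1^s,$$
acting on the left factor $t-k$ times and $2t$ times respectively. Lemma 1 applies at every step, since $\varepsilon_0\ge s-j\ge t$. The elements $1^t\otimes1^j$ and $\bar1^{\,t}\otimes\bar1^{\,j}$ lie in one classical component, and $E(1^t\otimes1^s)=0$. This proves (6).

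By (4) and (6), $D(b\otimes\varnothing)=D(b)+2e_\mu$. By the tensor product rule, the elements counted by $G$ are exactly the
$$f_0^k(b\otimes\varnothing)\quad\text{with}\quad b\in B_\mu,\quad\varepsilon_0(b)\le s,\quad0\le k\le s-2\,\mathrm{wt}_1b,\quad k\equiv s\ (\mathrm{mod}\ g).$$
Each occurs once: to recover $b\otimes\varnothing$, apply $e_0$ until $\varepsilon_0=s$. Each of these $k$ steps lowers $D$ by one, by Lemma 1. Put $z=q^{-1/2}x_1$, and let $k_0$ be the least nonnegative residue of $s$ modulo $g$. Summing over $k$ gives
$$G=q^{e_\mu}\sum_{b\in B_\mu,\ \varepsilon_0(b)\le s}q^{D(b)/2}x^{\mathrm{wt}\,b}\;\frac{z^{k_0}-z^{s+g-2\mathrm{wt}_1b}}{1-z^g}.\tag{7}$$

The restriction $\varepsilon_0(b)\le s$ can be dropped. To see this, take a $0$-string with $2h$ arrows that meets $B_\mu$, so that $\varepsilon_0=h+\mathrm{wt}_1$ on it. For its elements in $B_\mu$ with $\varepsilon_0>s$, the number $j=\mathrm{wt}_1b$ runs from $s+g-k_0-h$ to $h$ in steps of $g$. By Lemma 1, $q^{D(b)/2}x^{\mathrm{wt}\,b}$ is a fixed multiple of $z^j$ on these elements. The sum of $z^{j+k_0}-z^{s+g-j}$ over this range is zero.

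Finally, $\mathrm{ch}_\mu$ is invariant under $x_1\mapsto x_1^{-1}$, so (7) becomes
$$G=q^{e_\mu}(1-z^g)^{-1}\bigl(z^{k_0}-z^gT_\omega\bigr)\mathrm{ch}_\mu .$$
This proves (3). ∎

## 4. Reduction to one factor

A bar denotes the substitution $q\mapsto q^{-1}$. Define
$$\psi(\nu)=q^{-\langle\nu,\nu\rangle/2}\prod_{(a,i)}\frac{q^{-\theta m/2}}{(q_a^{-1};q_a^{-1})_m},\qquad A_\mu=\sum_{\nu}q^{\langle\mu,\nu\rangle}\psi(\nu)\,x^{|\mu|-|\nu|},$$
where the sum is over all configurations. A superscript $\le k$ restricts such a sum to configurations whose strings all have length at most $k$.

Choose a real linear form $\mathrm{ht}$ that is injective on $P$ and positive on every $\gamma_a$. We work in the field of series $\sum c_\lambda x^\lambda$ over $\mathbb Q(q^{1/2})$ with finitely many terms above any given height. It contains $A_\mu$ and all rational functions of $x$. The *degree* of a nonzero series is the largest height occurring in it.

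**Lemma 3.** *For every configuration $\nu$,*
$$F_\mu(\nu)=\sum_{\nu^1\cup\nu^2=\nu}q^{\langle\mu,\nu^1\rangle}\,\psi(\nu^1)\,\overline{\psi(\nu^2)},$$
*where the union adds multiplicities. This also holds when $\mu$ is a formal difference.*

*Proof.* The $q$-binomial theorem gives
$$\frac{(q^{p+1};q)_m}{(q;q)_m}=\sum_{k+l=m}\frac{q^{pk}}{(q^{-1};q^{-1})_k\,(q;q)_l}.$$
Apply this to every factor of $F_\mu(\nu)$, and let the $k$'s and $l$'s be the multiplicities of $\nu^1$ and $\nu^2$. The terms involving $\theta$ give $q^{\theta(l-k)/2}$. The remaining exponent is
$$\tfrac12\langle\nu,\nu\rangle+\langle\mu-\nu,\nu^1\rangle=\langle\mu,\nu^1\rangle-\tfrac12\langle\nu^1,\nu^1\rangle+\tfrac12\langle\nu^2,\nu^2\rangle.\qquad∎$$

**Proposition 4.** *Fix the type. If $A_\mu/A_\varnothing=\mathrm{ch}_\mu$ whenever $\mu$ is a single factor, then this holds for every multiset of factors.*

*Proof.* Fix $r$ and the parity of $s$, and let all widths in $\mu$ be at most $s$. Split a configuration $\nu$ into its head $h$, the strings of length at most $s$, and its tail. Let $\beta$ be the sum of the vectors of the tail strings. Let $\tau$ be the tail with every length decreased by $s$. Then
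$$|\nu|=|h|+s\beta+|\tau|,\qquad\langle\mu,\nu\rangle=\langle\mu,h\rangle+(\beta,|\mu|),$$
$$\langle\nu,\nu\rangle=\langle h,h\rangle+2(\beta,|h|)+s(\beta,\beta)+\langle\tau,\tau\rangle .$$
The possible $\tau$, and the numbers $\theta$ of their strings, depend only on the parity of $s$. Summing over $\tau$ for each $\beta$ therefore gives
$$A_\mu/A_\varnothing=\mathcal J A_\mu^{\le s},\qquad\mathcal J=\sum_\beta J_\beta(x)\,T_{-\beta}.\tag{8}$$
The series $J_\beta$, which include the factor $1/A_\varnothing$, have degree at most $0$. They are independent of $\mu$, and of $s$ within its parity class.

Also $\langle\mu^+,h\rangle=\langle\mu,h\rangle+(\omega,|h|)$, so
$$A^{\le s}_{\mu^+}=q^{e_\mu}\,T_\omega A_\mu^{\le s}.\tag{9}$$

Use (2) to write $\mathcal D\mathcal J-\mathcal JT_\omega=\sum_\xi C_\xi(x)T_\xi$. The $C_\xi$ are independent of $s$ in the parity class, and their degrees are bounded above. Only finitely many $\xi$ occur above any given height. The hypothesis, together with Proposition 2, (8) and (9) for $\mu=\varnothing$, gives
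$$\sum_\xi C_\xi\,T_\xi A_\varnothing^{\le s}=0$$
for every $s$ in the class.

A nonzero term of this sum has degree $\deg C_\xi+s\,\mathrm{ht}(\xi)$. If some $C_\xi$ were nonzero, the term with the highest such $\xi$ would have strictly larger degree than all the others for large $s$. This is impossible, so $\mathcal D\mathcal J=\mathcal JT_\omega$.

Now add factors in order of increasing width. If $\mathrm{ch}_\mu=A_\mu/A_\varnothing$, then
$$\mathrm{ch}_{\mu^+}=q^{e_\mu}\mathcal D\mathcal JA_\mu^{\le s}=q^{e_\mu}\mathcal JT_\omega A_\mu^{\le s}=\mathcal JA^{\le s}_{\mu^+}=A_{\mu^+}/A_\varnothing.\qquad∎$$

## 5. Rank one

Consider the types $A_1^{(1)}$, $A_2^{(2)}$, $A_2^{(2)\dagger}$, always listed in this order. Put $y=x^{-\gamma_1}$ and $\kappa=(\gamma_1,\gamma_1)$. Then
$$\kappa=2,\ 1,\ 1,\qquad\Delta(y)=1-y,\ \ 1-y^2,\ \ 1-y .$$
Multisets of factors and configurations are now partitions. For partitions, $|\eta|$ is the size, $\eta'_i$ is the length of the $i$-th column, and $\eta\cdot\nu=\sum_i\eta_i'\nu_i'$.

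Put $y_i=q^{(-1)^i/2}y$ in type $\dagger$, and $y_i=y$ otherwise. Then $A_\eta=x_1^{|\eta|}a_\eta(y)$, where
$$a_\eta(y)=\sum_\nu q^{\eta\cdot\nu}\prod_{i\ge1}\frac{y_i^{\nu_i'}\,q^{-\kappa(\nu_i')^2/2}}{(q^{-1};q^{-1})_{\nu'_i-\nu'_{i+1}}}.$$

**Lemma 5.** *The quotient $P_\eta=a_\eta/a_\varnothing$ is a polynomial satisfying $y^{2|\eta|/\kappa}P_\eta(1/y)=P_\eta(y)$. Moreover $a_\varnothing\bar a_\varnothing=\Delta(y)$.*

*Proof.* Put $Z_i=q^{\nu'_i}$, with the convention $Z_0^{-1}=0$. Let $\mathsf E[f]$ be the sum defining $a_\varnothing$ with a function $f$ of $\nu$ inserted. For $s\ge0$ put $a_s=a_{(s)}=\mathsf E[Z_1\cdots Z_s]$, and put $a_{-1}=0$.

The factor $1-Z_{i+1}/Z_i$ vanishes unless $\nu$ has a part $i$. In that case it cancels the last factor of the $i$-th denominator. Shortening that part by one shows that, if $f$ does not involve $Z_i$, then for every integer $k$,
$$\mathsf E\bigl[Z_i^k(1-Z_{i+1}/Z_i)f\bigr]=y_i\,q^{k-\kappa/2}\,\mathsf E\bigl[Z_i^{k-\kappa}(1-Z_i/Z_{i-1})f\bigr].\tag{10}$$

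Take $f=Z_1\cdots Z_s$ and $k=1$, and sum over $i>s$. The left side telescopes to $a_{s+1}-a_s$. For $\kappa=2$ the right side also telescopes, giving
$$a_{s+1}-a_s=y(a_s-a_{s-1}).$$

For $\kappa=1$ and $i\ge s+2$, apply (10) again, at $i-1$ with $k=0$. The $i$-th right side becomes $y^2\mathsf E[(Z_{i-1}^{-1}-Z_{i-2}^{-1})f]$, and these terms telescope. The remaining term, $i=s+1$, is $y_{s+1}q^{1/2}\mathsf E[(1-Z_{s+1}/Z_s)f]$. For $s>0$ it is evaluated by deleting a whole part $s$. We obtain
$$a_{s+1}-a_s=y^2(a_s-a_{s-1})+q^{(s+1)/2}y_1\cdots y_{s+1}\,a_0 .$$

In all three types, therefore,
$$\sum_{s\ge0}\frac{a_s}{a_0}\,v^s=\frac{\Theta(yv)}{(1-v)(1-y^{2/\kappa}v)},\qquad\Theta(v)=1,\quad\frac1{1-q^{1/2}v},\quad\frac{1+v}{1-qv^2}.\tag{11}$$
After $v\mapsto x_1v$, the right side is $\sum_s\mathrm{ch}_{(s)}v^s$, by (C2) and (C3). Proposition 4 now gives $x_1^{|\eta|}P_\eta=\mathrm{ch}_\eta$ for all $\eta$. The $W$-invariance of $\mathrm{ch}_\eta$ is the first assertion.

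As $s\to\infty$, the series $a_s(y)$ tends to $a_0(qy)$ coefficientwise. So (11) gives
$$\frac{a_0(qy)}{a_0(y)}=\frac1{\Delta(y)U(y)},\qquad U(y)=1,\quad1-q^{1/2}y,\quad1-qy^2 .$$
Apply the bar, replace $y$ by $qy$, and use $\bar U(qy)=U(y)$. This gives $\bar a_0(qy)/\bar a_0(y)=\Delta(qy)U(y)$. Thus $a_0\bar a_0/\Delta$ is invariant under $y\mapsto qy$, so it equals its constant term $1$. ∎

Let $S_K(\eta,\zeta;N)$ be the coefficient of $y^N$ in $a_\eta^{\le K}\,\bar a_\zeta^{\le K}$. It depends only on the first $K$ columns of $\eta$ and $\zeta$. By Lemma 3,
$$S_K(\eta,\zeta;N)=\sum_{|\nu|=N,\ \nu_1\le K}q^{-\zeta\cdot\nu}F_{\eta\cup\zeta}(\nu).\tag{12}$$

**Lemma 6.** *Let $\eta,\zeta$ have all parts at most $K$, and let $e=\kappa N-|\eta|-|\zeta|\ge1$. If at least $e$ parts of $\eta\cup\zeta$ equal $K$, then $S_K(\eta,\zeta;N)=0$.*

*Proof.* Lengthen $e-1$ of these parts to $K+1$. The resulting partitions $\eta^+,\zeta^+$ have total size $\kappa N-1$, and $S_K$ is unchanged.

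Suppose the type is not $\dagger$. With respect to $\eta^+\cup\zeta^+$, a partition $\nu$ of $N$ with $\nu_1>K$ has $p_{\nu_1}=-1$, so its term vanishes. Hence we may drop the bound $\nu_1\le K$ in (12). By Lemma 5, $S_K$ is then the coefficient of $y^N$ in $(1-y^{2/\kappa})P_{\eta^+}\bar P_{\zeta^+}$. This is zero, because the coefficients of $P_{\eta^+}\bar P_{\zeta^+}$ are symmetric about $N-1/\kappa$.

Now take type $\dagger$. If $\nu$ has $m\ge1$ parts equal to $i$, the corresponding factor of $F$ is as follows.

- If $p_i=0$, it is $1$ for even $i$ and $0$ for odd $i$.
- If $p_i=-1$, it is $-q^{-1/2}$ when $i$ is odd and $m=1$, and $0$ otherwise.

We first show that any $\eta,\zeta$ of total size $\ell$, with parts at most $K$ and $K\ge1$, satisfy
$$S_K(\eta,\zeta;\ell+1)+S_{K-1}(\eta,\zeta;\ell)=0.\tag{13}$$
Without the bounds on $\nu_1$ this holds by Lemma 5, since the coefficients of $P_\eta\bar P_\zeta$ are symmetric about $\ell$.

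The nonzero terms omitted from the first sum have a unique largest part, which is odd and exceeds $K$. Those omitted from the second have an even largest part, which is at least $K$. Shortening the largest part by one is a bijection between the partitions of these two forms. It lowers $\nu\cdot\nu$ by one, removes the factor $-q^{-1/2}$, and changes nothing else in the term. So the omitted terms cancel, which proves (13).

We now induct on $N$. If $e=1$, then (13) gives $S_K(\eta,\zeta;N)=-S_{K-1}(\eta,\zeta;N-1)$. For $K=1$ this is zero, since $N-1\ge1$. For $K>1$, shorten all parts $K$ of $\eta,\zeta$ to $K-1$ and apply the induction hypothesis.

If $e\ge2$, then (13) and induction give
$$S_{K+1}(\eta^+,\zeta^+;N)=-S_K(\eta,\zeta;N-1)=0 .$$
The left side is $S_K(\eta,\zeta;N)$ plus the terms with $\nu_1=K+1$. These terms have $p_{K+1}=-1$, so they vanish unless the part $K+1$ is odd and occurs once.

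Delete that part from $\nu$, and delete one fixed part $K$ from $\eta\cup\zeta$ to obtain $\eta^-,\zeta^-$. This preserves $p_1,\dots,p_K$ and changes the exponent of $q$ by a constant. So these terms sum to a multiple of $S_K(\eta^-,\zeta^-;N-K-1)$. That is zero by induction, with $e-1$ in place of $e$. ∎

## 6. Proof of the Theorem

**Proposition 7.** *In every type, $A_\mu\bar A_\varnothing=\Delta\sum_{\lambda\text{ dominant}}M_{\mu,\lambda}\,\chi_\lambda$.*

*Proof.* Let $N_\lambda$ be the coefficient of $x^\lambda$ in $A_\mu\bar A_\varnothing$. By Lemma 3, it is the sum of $F_\mu(\nu)$ over all $\nu$ with $|\mu|-|\nu|=\lambda$. By Weyl's formula it suffices to prove:

- (a) $N_{s_a\lambda-\alpha_a}=-N_\lambda$ for all $a$ and $\lambda$;
- (b) for dominant $\lambda$, the inadmissible $\nu$ contribute zero to $N_\lambda$.

*Summing over one node.* Fix $a$, and put $y=x^{-\upsilon_a\gamma_a}$ and $\kappa=\upsilon_a(\gamma_a,\gamma_a)/d_a$. By the table, $\kappa=2$, except that $\kappa=1$ at node $n$ of $A_{2n}^{(2)}$ and $A_{2n}^{(2)\dagger}$. In these three cases we use the series of Section 5 for $A_1^{(1)}$, $A_2^{(2)}$ and $A_2^{(2)\dagger}$ respectively, with $q_a$ in place of $q$. In each case $\Delta(y)=1-x^{-\alpha_a}$.

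In the sum $A_\mu$, fix the multiset $\nu^\circ$ of strings at nodes other than $a$. Write the lengths at node $a$ as $\upsilon_a\rho_1,\upsilon_a\rho_2,\dots$ for a partition $\rho$. The summand is the summand of $\nu^\circ$, times the summand of $\rho$ in $a_\varnothing(y)$, times $q_a^{\sum_j\phi(\upsilon_a\rho_j)}$, where
$$\phi(i)=(\gamma_a,\mu(i)-\nu^\circ(i))/d_a .\tag{14}$$

We have $(\gamma_a,\omega_r)\ge0$, and $(\gamma_a,\gamma_b)\le0$ for $b\ne a$. So $\phi$ is concave, nondecreasing and eventually constant. Its integer increments $\phi(\upsilon_aj)-\phi(\upsilon_a(j-1))$ are therefore the columns $\eta'_j$ of a partition $\eta$. The sum over $\rho$ is a scalar multiple of
$$x^{\lambda^\circ}a_\eta(y),\qquad\text{where }\lambda^\circ=|\mu|-|\nu^\circ|\text{ and }|\eta|=(\gamma_a,\lambda^\circ)/d_a .$$

*Proof of (a).* The reflection $s_a$ inverts $y$ and multiplies $x^{\lambda^\circ}$ by $y^{2|\eta|/\kappa}$. So $x^{\lambda^\circ}P_\eta(y)$ is $s_a$-invariant, by Lemma 5. The same argument applies to $\bar A_\varnothing$. Hence $A_\mu\bar A_\varnothing$ is $a_\varnothing\bar a_\varnothing=1-x^{-\alpha_a}$ times a series with $s_a$-invariant coefficients. This gives (a).

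*Proof of (b).* Let $\nu$ be inadmissible. Since $\lambda$ is dominant, there is a largest $k$ such that $p_k^{(a)}<0$ for some $a$ with $k\in\upsilon_a\mathbb Z_{>0}$. Fix such an $a$. Split $\nu$ into the head $h$, of strings of length at most $k$, and the tail $\tau$. Let $\beta$ be the sum of the vectors of $\tau$.

For $i\ge k$ we have $h(i)=|h|=|\mu|-|\tau|-\lambda$. So the vacancy numbers at lengths $i\geq k$ do not depend on the choice of head. The inadmissible configurations thus fall into classes indexed by $(k,\tau)$, and within a class $h$ runs over *all* heads with the prescribed $|h|$.

In a class, $F_\mu(h\cup\tau)$ is a constant times $F_{\mu-\tau}(h)$, because $\langle h,\tau\rangle=(\beta,|h|)$. By Lemma 3, the class contributes a multiple of the coefficient of $x^\lambda$ in
$$A^{\le k}_{\mu-\tau}\;\bar A^{\le k}_\varnothing .$$

Put $K=k/\upsilon_a$, and fix the strings away from node $a$ in both series. The second series gives $\bar a_\zeta^{\le K}$ as above, with all parts of $\zeta$ at most $K$. In the first series, (14) is replaced on $[0,k]$ by
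$$\phi(i)=(\gamma_a,\mu(i)-i\beta-\nu^\circ(i))/d_a .$$
This function is concave on $[0,\infty)$. Its right derivative at $k$ equals that of the function $i\mapsto p_i^{(a)}$.

The latter function is concave on $[k,k+\upsilon_a]$, since no length at node $a$ lies strictly inside that interval. Also $p^{(a)}_{k+\upsilon_a}\ge0$ by the choice of $k$. So the common right derivative is at least $e/\upsilon_a$, where $e=-p_k^{(a)}\ge1$.

The first $K$ increments of $\phi$ are therefore weakly decreasing integers, all at least $e$. They are the columns of a partition $\eta$ whose largest part is $K$ and occurs at least $e$ times. The first series gives $a_\eta^{\le K}$.

Thus the class contributes a linear combination of numbers $S_K(\eta,\zeta;N)$. In each of them the weight condition gives $|\eta|+|\zeta|-\kappa N=p_k^{(a)}=-e$. They all vanish by Lemma 6. ∎

**Lemma 8.** *The Theorem holds if $\mu$ has at most one factor.*

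*Proof.* Let $\mu=\{(r,s)\}$, with $s=0$ standing for $\mu=\varnothing$. Let $\nu$ be admissible. For real $i>0$, let $\beta(i)\in P$ be the sum of the vectors of the strings longer than $i$. Then
$$0\le\sum_{(a,i)\in\nu}d_a\,p_i^{(a)}=\langle\mu-\nu,\nu\rangle=\int_0^\infty\bigl([i<s]\,\omega_r-\beta(i),\ \beta(i)\bigr)\,di .$$
For $c\in\{0,1\}$ and an integer $b$ we have $(c-b)b\le0$, with equality only for $b\in\{0,c\}$. Hence $\beta(i)=0$ for $i\ge s$. For $i<s$, each coordinate of $\beta(i)$ is $0$ or the corresponding coordinate of $\omega_r$.

In type $A_n^{(1)}$ the coordinates of $\beta(i)$ sum to zero. In the other types of the first kind their sum is even and $r=1$. So in the first kind $\beta=0$ and $\nu$ is empty, which agrees with (C2).

In the second kind, $\beta(i)$ is $0$ or $\epsilon_1=\gamma_1+\dots+\gamma_n$. So $\nu$ is empty, or it has one string at each node, all of the same length $j\le s$. Each such $\nu$ is admissible, with $p_j^{(a)}=0$ and $\lambda=(s-j)\epsilon_1$. Odd $j$ is not allowed in type $C_n^{(1)}$ and contributes zero in type $\dagger$. Every other $j$ contributes $q^{j/2}$. This agrees with (C3). ∎

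Proposition 7 and Lemma 8 for $\mu=\varnothing$ give $A_\varnothing\bar A_\varnothing=\Delta$. Dividing, we obtain for every $\mu$
$$A_\mu/A_\varnothing=\sum_\lambda M_{\mu,\lambda}\,\chi_\lambda .$$
By Lemma 8 this equals $\mathrm{ch}_\mu$ when $\mu$ is a single factor. By Proposition 4 it equals $\mathrm{ch}_\mu$ for every $\mu$. Comparing coefficients of $\chi_\lambda$ gives $X_{\mu,\lambda}=M_{\mu,\lambda}$. ∎
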